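\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\name}[1]{\textsc{#1}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\cat}{\hat{\,}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{proposition}[theorem]{Proposition}

\title{The Memory Cost of Extending Determinacy to Multiplayer Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Le Roux and Pauly showed that, under suitable conditions, finite-memory determinacy of two-player win/lose games on a finite graph yields finite-memory Nash equilibria in the multiplayer game. Their construction multiplies the number of memory bits by the number of players. We show that a logarithmic factor suffices when no player's value can be raised by going round a cycle. Among the preferences they consider, this covers the prefix-independent ones and those with finitely many outcomes. Our transfer theorem has weaker hypotheses than theirs, and under these hypotheses the leading terms of its bounds are optimal.

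We also show that finite-memory determinacy alone does not yield finite-memory equilibria, even if it holds uniformly in the future games of every graph, but that it does for preferences without infinite ascending chains.
\end{abstract}

\section{Introduction}

In a game on a finite graph, the players move a token along the edges forever, and each of them ranks the resulting runs. When the game models a system with several components, a strategy is the program of one component, and a Nash equilibrium is a family of programs that no designer wishes to change on her own. The memory of these programs is a basic measure of their cost. Common ways to rank runs include:
\begin{itemize}
\item parity, Muller and mean-payoff objectives, which ignore finite prefixes;
\item reachability, safety and bounded energy objectives, for which a finite automaton can record what matters about a prefix;
\item shortest-path and discounted objectives, for which a prefix shifts or rescales the payoff.
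\end{itemize}

Memory is well understood in many two-player win/lose games, and one would like to carry this knowledge over to several players. \name{Le Roux} and \name{Pauly} \cite[Theorem 5]{LP16} gave a general way to do so. Suppose that each of $n$ players has a preference satisfying a regularity condition, given by an automaton with $k$ states, and a limit condition named Mont. Suppose also that the associated win/lose games are determined via $m$ bits of memory. Then there is an equilibrium using $n(m+2\log k)+1$ bits. The journal version \cite{LP18} relaxes the regularity condition, again with a bound linear in $n$, and asks what must be added to finite-memory determinacy to obtain finite-memory equilibria.

The factor $n$ arises because every player simulates every other player in order to notice deviations. We show that the players can share this work. Call a player \emph{tame} if her value never rises between two visits to the same state of her automaton. If $r$ players are not tame and the product of the automata has $K$ states, Theorem~\ref{thm:main} gives an equilibrium using
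\[
\log K+rm+O\big((m+\log n+\log\log K)\log n\big)
\]
bits. For prefix-independent preferences this is $O((m+\log|V|)\log n)$, where $V$ is the set of vertices, so the number of memory states is quasi-polynomial in $2^m|V|$ rather than exponential in $n$. Under the hypotheses of \cite{LP16} and nothing more, we also obtain the bound $n(m+\log k)+2$. Theorem~\ref{thm:lower} shows that under our hypotheses $\log K+rm-O(\log n)$ bits can be necessary.

We then ask whether regularity is needed at all. Theorem~\ref{thm:counter} shows that it cannot be dropped, and that no condition on individual preferences characterizes the existence of finite-memory equilibria. A variant of the example answers the other open question in \cite[Section 3]{LP18}. On the positive side, Proposition~\ref{prop:chains} removes regularity, and also uniformity of the memory, for preferences without infinite ascending chains. Two gaps remain, and they are stated at the end of Section~\ref{sec:discussion}.

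\section{Background}

A \emph{game} consists of a finite directed graph $(V,E)$ without dead ends, a starting vertex $v_0$, a set $A$ of $n\ge2$ players, an owner in $A$ for each vertex, and a preference $\prec_a$ on runs for each $a\in A$. \emph{Runs} and \emph{histories} are the infinite and finite paths from $v_0$. The owner of a history is the owner of its last vertex, and she chooses the next vertex. We write $h\cat\rho$ for the path obtained by gluing $\rho$ to $h$ at the last vertex of $h$. A path is \emph{regular} if it is ultimately periodic. All preferences are strict weak orders. That is, the relation $\rho\preceq_a\rho'$, defined by $\neg(\rho'\prec_a\rho)$, is a total preorder. Its equivalence is written $\sim_a$.

A \emph{finite-memory strategy} is given by a finite set $X$, an initial content in $X$, and a function $V\times X\to V\times X$. On arrival at a vertex, this function returns a move, which matters only at the player's own vertices, and a new content. The strategy \emph{uses $b$ bits} if $|X|\le2^b$. Here $b$ need not be an integer, and logarithms are binary. A profile of finite-memory strategies induces a regular run. A profile is a \emph{Nash equilibrium} if no player can obtain a run she strictly prefers by changing her own strategy, to one with any amount of memory.

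\begin{definition}[Threshold games and values]
Let $-a$ be the coalition of all players other than $a$. The \emph{future game} at a history $h$ is the game continued from $h$. Its \emph{threshold game} for $a$ and a run $\theta$ extending $h$ is won by $a$ if the resulting run is $\succ_a\theta$, and by $-a$ otherwise.

A run $\nu$ is a \emph{value} for $a$ at $h$ if, from $h$, player $a$ can force a run $\succeq_a\nu$ and $-a$ can force a run $\preceq_a\nu$. Strategies doing so are \emph{optimal at $h$}. A value is unique up to $\sim_a$ and is written $\val_a(h)$.
\end{definition}

\begin{observation}\label{obs:mono}
Suppose that $a$ has values at $h$ and $hv$, and that the move to $v$ is consistent with a strategy $s$ of $a$ that is optimal at $h$. (This is automatic if $a$ does not own $h$.) From $hv$, the strategy $s$ still forces a run $\succeq_a\val_a(h)$. Hence $\val_a(h)\preceq_a\val_a(hv)$, and if the two are equivalent, then $s$ remains optimal at $hv$.
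\end{observation}

Each player $a$ comes with a deterministic finite automaton that reads histories and whose state determines the last vertex. The states reached by histories are her \emph{pieces}, and $[h]_a$ is the piece of $h$. The \emph{joint piece} of $h$ is $\overline h=([h]_a)_{a\in A}$, and $K$ is the number of joint pieces. We assume $K\ge2$, since otherwise there is only one run. If each player has at most $k$ pieces, then $K\le k^n$. If they all use the same automaton, then $K\le k$. The following notions are from \cite{LP16}.

\begin{definition}
The preference $\prec_a$ is
\begin{itemize}
\item \emph{automatic-piecewise prefix-linear} if $[h]_a=[h']_a$ implies $h\cat\rho\prec_a h\cat\rho'\Leftrightarrow h'\cat\rho\prec_a h'\cat\rho'$ for all continuations $\rho,\rho'$;
\item \emph{automatic-piecewise prefix-independent} if $[h]_a=[h']_a$ implies $h\cat\rho\sim_a h'\cat\rho$ for all $\rho$;
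\item \emph{Mont} if the following holds whenever $h_0,h_1,\dots$ are longer and longer prefixes of a run $\pi$, all in the same piece, and $\rho$ is a regular continuation: if $h_j\cat\rho\prec_a h_{j+1}\cat\rho$ for all $j$, then $h_0\cat\rho\prec_a\pi$.
\end{itemize}
\end{definition}

From now on $X=\{0,1\}^m$. A \emph{machine} for $a$ is a function $\sigma$ that maps a piece of $a$ and a content in $X$ to a recommended move and the content for the next step. Started at a history $h$ with a content $x$, it defines a strategy $(\sigma,x)$ in the future game at $h$. A strategy using $m$ bits is a machine that looks only at the last vertex.

\begin{definition}[Solvable and tame players]\label{def:solvable}
Player $a$ is \emph{$m$-solvable} if she has a value at every history, and there is a finite list of machines $\sigma^1,\sigma^2,\dots$ such that:
\begin{itemize}
\item[(S1)] at every history, some $(\sigma^i,x)$ is optimal for $a$;
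\item[(S2)] for all $i$ and $x$, whether $(\sigma^i,x)$ is optimal at $h$ depends only on $[h]_a$;
\item[(S3)] for each piece, $-a$ has a strategy using $m$ bits that is optimal at every history in that piece.
\end{itemize}
She is \emph{tame} if $\val_a(h')\preceq_a\val_a(h)$ whenever $h'$ extends $h$ and $[h']_a=[h]_a$.
\end{definition}

\section{The transfer theorem}

We first state the theorem and what it gives in the setting of \cite{LP16}. A sketch of the construction follows, then the lemmata, and then the proof.

\begin{theorem}\label{thm:main}
Consider a game with $n$ players and $K$ joint pieces such that
\begin{enumerate}
\item every player is $m$-solvable;
\item every player is tame or has a Mont preference.
\end{enumerate}
Let $r$ be the number of players who are not tame. For each of the following bounds, the game has a Nash equilibrium in which every strategy uses at most that many bits:
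\begin{itemize}
\item[(a)] $\log K+nm+2$;
\item[(b)] $\log K+rm+O\big((m+\log n+\log\log K)\log n\big)$, where the implied constant is absolute.
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor:main}
Let the preferences be automatic-piecewise prefix-linear with $k$ pieces each, and let all threshold games of all future games be determined via strategies using $m$ bits.
\begin{enumerate}
\item If the preferences are Mont, there is a Nash equilibrium using $n(m+\log k)+2$ bits.
\item If each preference is automatic-piecewise prefix-independent or has no infinite ascending chain, there is one using $n\log k+O((m+\log n+\log\log k)\log n)$ bits.
\end{enumerate}
If the players share their pieces, $n\log k$ can be replaced by $\log k$ in both bounds.
\end{corollary}

Bound (a) comes from the usual construction. The players follow optimal strategies, everyone simulates everyone, and a deviator is punished at once. For (b), note that the punishment of a tame player can wait, as long as the play stays in one strongly connected region. It is therefore enough that somebody notices the deviation and tells the others through her moves.

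The difficulty is that the deviator may steer the play so that her monitors never move again. We arrange the players in a binary tree and let each of them watch logarithmically many others, in such a way that the deviator is always watched by someone who does keep moving. An alarm then travels up the tree. Since the deviator can raise alarms too, an alarm leads to a trial, in which two witnesses identify her.

\subsubsection*{Optimal machines}

The first lemma reduces Corollary~\ref{cor:main} to Theorem~\ref{thm:main}. Its finiteness argument is that of \cite{LP16,LP18}.

\begin{lemma}\label{lem:source}
Let $\prec_a$ be automatic-piecewise prefix-linear, and let the threshold games for $a$ of all future games be determined via strategies using $m$ bits. Then $a$ is $m$-solvable. If moreover $\prec_a$ is automatic-piecewise prefix-independent or has no infinite ascending chain, then $a$ is tame.
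\end{lemma}
\begin{proof}
Fix $h$, and let $F$ and $F'$ be the finite sets of $m$-bit strategies of $a$ and $-a$ from $h$. Let $\nu$ be the minimum over $t\in F'$ of the maximum over $s\in F$ of the run induced by $(s,t)$, with respect to $\preceq_a$. No $s\in F$ wins the threshold game for $\nu$, so some $t\in F'$ forces a run $\preceq_a\nu$.

Suppose that every $s\in F$ is consistent with some run $\rho_s\prec_a\nu$, and let $\theta$ be a best one among these finitely many runs. No $s\in F$ wins the threshold game for $\theta$. No $t\in F'$ wins it either, since some $s\in F$ obtains a run $\succeq_a\nu$ against $t$. This contradicts the assumption. So $\nu$ is a value, and both sides have optimal $m$-bit strategies. Histories in the same piece induce the same order on continuations, and hence have the same optimal strategies. This gives (S1)--(S3), with all $m$-bit strategies as the list.

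Now let $h$ and $h\cat z$ be in the same piece. Let $\rho$ be the continuation induced by a pair of strategies optimal on this piece, so that the two values are $h\cat\rho$ and $h\cat z\cat\rho$. In the prefix-independent case they are equivalent. In general, if $h\cat\rho\prec_a h\cat z\cat\rho$, then prefix-linearity gives the infinite chain $h\cat\rho\prec_a h\cat z\cat\rho\prec_a h\cat z\cat z\cat\rho\prec_a\cdots$.
\end{proof}

The next lemma sharpens the construction of subgame-optimal strategies in \cite{LP16}. There the index of the strategy in use is stored. We compute it from the piece by taking a least index, as is customary when making positional strategies uniform.

\begin{lemma}\label{lem:machine}
Let $a$ be $m$-solvable, and tame or with a Mont preference. There is a machine $\sigma_a$ such that $(\sigma_a,x)$ is optimal at $h$ for every content $x$ and every history $h$.
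\end{lemma}
\begin{proof}
For a piece $q$, let $i(q)$ be the least index such that $(\sigma^{i(q)},x_q)$ is optimal on $q$ for some content $x_q$, and fix this $x_q$. Put $\sigma_a(q,x)=\sigma^{i(q)}(q,x)$ if $(\sigma^{i(q)},x)$ is optimal on $q$, and $\sigma_a(q,x)=\sigma^{i(q)}(q,x_q)$ otherwise.

Let $\pi$ be a run that is consistent with $(\sigma_a,x)$ from $h$. Every step of $\pi$ after $h$ is the first step of an optimal strategy. By Observation~\ref{obs:mono}, the value for $a$ never decreases along $\pi$ from $h$ on.

Suppose first that the value is eventually constant. From then on, the machine and content used at one step remain optimal at the next. So the index $i(\cdot)$ does not increase, and it is eventually constant. After that the content is never replaced by $x_q$. Hence $\pi$ is consistent with an optimal strategy from some prefix $h'$ on, and $\pi\succeq_a\val_a(h')\succeq_a\val_a(h)$.

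Otherwise $\pi$ has prefixes $h_0,h_1,\dots$ that extend $h$, lie in one piece, and have strictly increasing values. Then $a$ is not tame, so $\prec_a$ is Mont. Let a listed machine that is optimal on this piece play against the strategy from (S3). This gives a regular continuation $\rho$ with $\val_a(h_j)\sim_a h_j\cat\rho$ for all $j$. The Mont condition yields $\pi\succ_a h_0\cat\rho\succeq_a\val_a(h)$.
\end{proof}

For the rest of this section we assume the hypotheses of Theorem~\ref{thm:main}, fix the machines $\sigma_a$, and use the word piece for joint pieces. To \emph{punish $b$ at $h$} means that all other players follow the strategy that (S3) provides for $[h]_b$, started at $h$. The resulting run is $\preceq_b\val_b(h)$. Punishing requires storing $b$, $\overline h$ and $m$ further bits. If $b$ owns $h$, then $\overline h$ determines $b$, and the others can also begin just after seeing the move of $b$ from $h$.

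\subsubsection*{The equilibrium run}

The \emph{piece graph} has an edge $\overline h\to\overline{hv}$ for each history $hv$. An edge out of a piece $q$ with owner $a$ is \emph{safe} if $\sigma_a$ recommends it at $q$ for some content. By Lemma~\ref{lem:machine} and Observation~\ref{obs:mono},
\begin{equation}\label{eq:safe}
\text{if $\overline h\to\overline{hv}$ is safe, then $\val_b(h)\preceq_b\val_b(hv)$ for every player $b$.}
\end{equation}
Fix a bottom strongly connected component $B$ of the graph of safe edges that is reachable from $\overline{v_0}$ by safe edges. A piece in $B$ is \emph{branching} if at least two safe edges leave it.

A \emph{configuration} is an element of $B\times X^A$, that is, a piece together with a content for each machine. There are at most $N:=K2^{nm}$ configurations, and running the machines for one step maps each to a successor. For a cycle $Z$ of this map, let $P(Z)$ be the set of tame players who own a branching piece visited by $Z$. \emph{Choose $Z$ so that $P:=P(Z)$ is minimal under inclusion.}

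Fix a configuration $z_0$ on $Z$, and let $h_0$ be a shortest history that reaches its piece by safe edges. Let $\rho$ be the run that follows $h_0$ and then the machines started in $z_0$.

\begin{lemma}\label{lem:run}
\begin{enumerate}
\item For every player $a$ and every prefix $h$ of $\rho$, we have $\val_a(h)\preceq_a\rho$.
\item If $b$ is tame and $h$ extends $h_0$ by safe edges, then $\val_b(h)\preceq_b\rho$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first claim follows from Lemma~\ref{lem:machine} for prefixes extending $h_0$, and then from \eqref{eq:safe} for shorter ones. For the second, $\overline h$ lies in $B$, so $h$ can be extended by safe edges to some $h'$ with $\overline{h'}=\overline{h_0}$. Then \eqref{eq:safe}, tameness and the first claim give $\val_b(h)\preceq_b\val_b(h')\preceq_b\val_b(h_0)\preceq_b\rho$.
\end{proof}

\subsubsection*{Sharing the monitoring}

Assume here that $|P|\ge3$. The profile has an \emph{opening}, in which $h_0$ is played, then a \emph{main phase}, and possibly a \emph{trial}. Each phase has public rules that every player can check. If a player breaks one by a move from a history $h$, she is punished at $h$. In the opening, the rule is to follow $h_0$. In the main phase there are two rules:
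\begin{itemize}
\item only safe edges are used;
\item each player $a$ who is not tame follows $\sigma_a$, started in $z_0$. Everyone simulates these $r$ machines.
\end{itemize}

At each branching piece, label one safe edge $0$ and the other safe edges $1$. A \emph{turn} of $p\in P$ is a visit, during the main phase, to a branching piece that she owns. Each turn thus produces a bit.

Order $P$ cyclically, and write $p^+$ and $p^-$ for the successor and predecessor of $p$. Also fix a binary tree of depth $\lceil\log|P|\rceil$ whose leaves are the members of $P$ and whose inner nodes have two children each. We identify each node with its set of leaves and call it a \emph{block}. Put
\[
\ell=\lceil\log(4n^2N)\rceil+1,\qquad L=2^m\ell .
\]
The construction uses a list of guesses $y^p_1,\dots,y^p_L\in X$ for each $p\in P$, and a word $\xi=\xi_0\cdots\xi_{\ell-1}\in\{0,1\}^\ell$. Both are chosen in Lemma~\ref{lem:silent}. With each block $I$ we associate two small automata that read the main phase.

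\paragraph{The tracker of $I$.} It follows the member of $I$ who had the most recent turn, called its \emph{suspect}. When the play arrives at a turn of some $p\in I$ who is not the current suspect, the tracker \emph{restarts}: $p$ becomes the suspect, and the tracker begins to run $\sigma_p$ with content $y^p_1$. A \emph{miss} is a move of $p$ that differs from the recommendation of this simulation. After the $j$-th miss since the restart, for $j<L$, the simulation continues from the next history with content $y^p_{j+1}$. At the $L$-th miss the tracker \emph{fires}.

\paragraph{The relay of $I$.} It stores a distinguished member $e\in I$, initially arbitrary, and two counters $i$ and $i'$, initially $0$. It \emph{expects} the bit $\xi_{i'}$ from $e$ and the bit $\xi_i$ from every other member of $I$.
\begin{itemize}
\item At a turn of $e$, the counter $i'$ is incremented if she plays the expected bit, and is reset to $0$ otherwise.
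\item At a turn of another $p\in I$, the counter $i$ is incremented if she plays the expected bit. Otherwise $p$ becomes the distinguished member and both counters are reset to $0$.
\end{itemize}
The relay \emph{completes} when a counter reaches $\ell$.

\paragraph{The program $\tau_p$.} In the main phase, each $p\in P$ follows a program $\tau_p$ that runs
\begin{itemize}
\item the machines $\sigma_p$ and $\sigma_{p^-}$, started in $z_0$;
\item the trackers of the siblings of the blocks containing $p$;
\item the relays of the blocks containing $p$ and of their siblings.
\end{itemize}
The leaf $\{p\}$ becomes \emph{active} when one of these trackers fires, or when $p^-$ departs from $\sigma_{p^-}$. An inner block becomes active when the relay of one of its children completes. Active blocks stay active. Note that $\tau_p$ knows which blocks containing $p$ are active.

The program recommends the move of $\sigma_p$, except at a turn of $p$ when some block containing $p$ is active. In that case it takes the largest such block, and recommends a safe edge whose label is the bit that the relay of this block expects from $p$. Since $\tau_p$ reads only the play, other players can run it too.

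\paragraph{The end of the main phase.} Everyone runs the tracker and the relay of the root $P$. The trial begins when this tracker fires, when this relay completes, or when the play arrives at a branching piece of a tame player outside $P$. In particular, a tame player outside $P$ always has exactly one safe edge when she moves in the main phase, and she takes it.

\paragraph{The trial.} The \emph{witnesses} of $p\in P$ are $p^+$ and $p^{++}$. As $|P|\ge3$, they differ from $p$ and from each other. Throughout the main phase each of them runs $\tau_p$, and records in one bit whether $p$ has ever departed from it.

In the trial the members of $P$ are examined one after the other. For each witness $w$ of the current defendant $p$, the public rule is to move along a fixed shortest safe path to a fixed branching piece of $w$ in $B$, where $w$ must take a safe edge. She plays $1$ if she has recorded a departure of $p$, and $0$ otherwise. If both witnesses play $1$, then $p$ is punished at the current history. Otherwise the next defendant is examined. If nobody is convicted, the players continue arbitrarily.

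\begin{lemma}\label{lem:silent}
The guesses and the word $\xi$ can be chosen so that, along $\rho$, no tracker fires and no relay completes. The profile then induces $\rho$.
\end{lemma}
\begin{proof}
Fix $p\in P$ and choose $y^p_1,\dots,y^p_L$ independently and uniformly from $X$. Consider a tracker that restarts with suspect $p$ at a given configuration of $Z$. The moment at which it loads $y^p_j$ depends only on the earlier guesses. So, given these, $y^p_j$ equals the true content of $\sigma_p$ at that moment with probability $2^{-m}$, and in that event there is no further miss before the next restart. The tracker therefore fires before its next restart with probability at most $(1-2^{-m})^L\le\exp(-\ell)<1/N$. As $Z$ has at most $N$ configurations, some list works for all of them.

If the relay of $I$ completes, then $\xi$ is a factor of the sequence of bits produced by the turns of $\{e\}$, or of $I\setminus\{e\}$, for some $e\in I$. There are fewer than $4n^2$ such sequences. Along $\rho$ each of them is empty or periodic with period at most $N$, so it has at most $N$ factors of length $\ell$. Since $2^\ell>4n^2N$, some word $\xi$ is a factor of none of them.

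With these choices no block becomes active along $\rho$, and by the definition of $P$ no trial begins.
\end{proof}

\begin{lemma}\label{lem:detect}
Let $b\in P$, and let $\pi$ be a run in which all players other than $b$ follow the profile. If $\pi$ reaches the main phase and stays in it forever, then $\pi=\rho$.
\end{lemma}
\begin{proof}
Call the players other than $b$ honest. Let $S\subseteq P$ be the set of players with infinitely many turns in $\pi$.

\emph{Step 1: no block containing an honest $d\in S$ ever becomes active.} Otherwise, let $I$ be the largest block containing $d$ that ever becomes active. From then on, $I$ is the largest active block of each of its members. So every honest member of $I$ plays the bit that the relay of $I$ expects from her. Only $b$ can play an unexpected bit, so the distinguished member changes at most once more. After that, the counter incremented by $d$ is never reset: if $d$ is distinguished, this counter is $i'$, and otherwise it is $i$. Since $d$ has infinitely many turns, the relay completes. This activates the parent of $I$, or starts the trial if $I$ is the root. Both are contradictions.

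\emph{Step 2: for each player $a$, some suffix of $\pi$ is consistent with $\sigma_a$ started with some content.} For a player who is not tame, this is a public rule. For an honest member of $S$, it follows from Step~1. A tame player outside $S$ eventually has only one safe edge whenever she moves, and her machine recommends this edge for every content.

It remains to treat $b$ when $b\in S$. Let $I$ be the largest block with $I\cap S=\{b\}$. If $I$ is the root, its tracker never fires, because the trial never begins. Otherwise the sibling of $I$ contains some $d\in S$. This player is honest and runs the tracker of $I$, so by Step~1 it never fires. In both cases $b$ is eventually the only member of $I$ to have turns, so the tracker eventually keeps $b$ as its suspect. It then registers fewer than $L$ misses. After the last one, $\pi$ is consistent with the tracker's simulation of $\sigma_b$.

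\emph{Step 3.} By Step~2, a suffix of $\pi$ is produced by all the machines from a single configuration. This orbit enters a cycle $Z'$. No branching piece of a tame player outside $P$ is visited, so $P(Z')=S\subseteq P$. The minimality of $P$ gives $S=P$.

If $\pi\ne\rho$, then the first move in which they differ is a departure of $b$ from $\sigma_b$ started in $z_0$. It activates the leaf of $b^+$, who is an honest member of $S$. This contradicts Step~1.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(a) Start all machines at $v_0$ with content $0^m$. Every player simulates all of them and follows her own. If a player $b$ departs from her machine at a history $h$, she is punished at $h$. By Lemma~\ref{lem:machine} the intended run is $\succeq_b\val_b(h)$, so $b$ does not gain. The memory has $K2^{nm}$ states for the simulation, $K2^m$ states for punishments, and one initial state. The total is less than $4K2^{nm}$.

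(b) Suppose first that $|P|\le2$. The players follow $h_0$, which visits each piece at most once, and then everyone simulates the machines of the players who are in $P$ or are not tame. Every other player has only one safe edge wherever she moves on $Z$. So everyone can predict $\rho$, and a deviator can be punished at once. By Lemma~\ref{lem:run}.1 this is an equilibrium, and it uses $\log K+(r+2)m+O(1)$ bits.

Now let $|P|\ge3$ and take the profile constructed above. Suppose that a single player $b$ deviates and obtains a run $\pi\ne\rho$. If she first leaves $\rho$ in the opening, or if $b\notin P$, then her first departure breaks a public rule. She is punished at a prefix of $\rho$, and Lemma~\ref{lem:run}.1 gives $\pi\preceq_b\rho$.

Otherwise $b\in P$, and she first leaves $\rho$ in the main phase. This move departs from $\tau_b$, so both her witnesses record it. By Lemma~\ref{lem:detect} the main phase ends. If $b$ breaks a public rule, in the main phase or in the trial, she is punished. If not, the trial is played out. Every other defendant has followed her program and has at least one witness different from $b$, so she is not convicted. Both witnesses of $b$ accuse her. Thus $b$ is punished in every case, at a history that extends $h_0$ by safe edges. Since $b$ is tame, Lemma~\ref{lem:run}.2 gives $\pi\preceq_b\rho$.

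It remains to count bits. Put $\lambda=m+\log n+\log\log K$, so that $\log\ell=O(\lambda)$. A tracker stores a player, a content and a number up to $L$. A relay stores a player and two numbers up to $\ell$. Each takes $O(\lambda)$ bits, and so a program $\tau_p$ takes $O(\lambda\log n)$ bits. In the main phase a player stores the current piece, the contents of $r$ machines, the tracker and relay of the root, at most three programs, and two further bits. This makes $\log K+rm+O(\lambda\log n)$ bits. The opening, the trial and the punishments each need at most $\log K+m+O(\log n)$ bits, and recording the phase takes $O(1)$ more.
\end{proof}

\section{Discussion}\label{sec:discussion}

\subsubsection*{Comparison to previous work}

Sustaining a run by the threat of punishment is classical; see \name{Thuijsman} and \name{Raghavan} \cite{TR97} and, for finite memory, \name{Brihaye}, \name{De Pril} and \name{Schewe} \cite{BDS13}. The hypotheses of Corollary~\ref{cor:main}.1 are those of \cite[Theorem 5]{LP16}, whose bound is $n(m+2\log k)+1$.

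The fixed-graph theorem of \cite{LP18} assumes Mont preferences and finitely many fixed strategies that decide all future threshold games and whose optimality is recognized by finite automata. These hypotheses also imply ours. Let the pieces record the current vertex and the states of those strategies and automata. The first two paragraphs of the proof of Lemma~\ref{lem:source} then provide optimal strategies among the fixed ones, and (S1)--(S3) follow. This translation can create many pieces, so we claim no saving in memory for it.

\name{Main} \cite{Main24} obtains small equilibria for reachability, safety and shortest-path objectives by not detecting harmless deviations. His bounds are specific to these objectives and independent of the graph. \name{Alluwaym}, \name{Main} and \name{Schewe} \cite{AMS26} replace memory by randomization for some qualitative objectives.

Our trial borrows from repeated games with partial observation. \name{Ben-Porath} and \name{Kahneman} \cite{BK96} use two observers per player, and \name{Renault} and \name{Tomala} \cite{RT98} send reports through actions. \name{Bouyer} and \name{Thomasset} \cite{BT19} propagate alarms in games on graphs. In these works, who observes whom is part of the model. Here everything is observable but memory is limited, and the deviator may prevent other players from moving.

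\subsubsection*{On the optimality of the bounds}

The terms $\log K$ and $rm$ in Theorem~\ref{thm:main} are needed simultaneously, each with coefficient $1$.

\begin{theorem}\label{thm:lower}
For all integers $r,\kappa\ge1$ and $m\ge0$ there is a game with $r+1$ players such that:
\begin{enumerate}
\item all players are $m$-solvable and have Mont preferences, and one of them is tame;
\item each player has at most $(6r+2)\kappa$ pieces, and $K\le(6r+2)\kappa^r$;
\item in every finite-memory Nash equilibrium, some player needs at least $r(m+\log\kappa)$ bits, which is at least $\log K+rm-\log(6r+2)$.
\end{enumerate}
\end{theorem}
\begin{proof}
\emph{The game.} The players are $0,1,\dots,r$. For $1\le a\le r$, player $a$ owns a vertex $u_a$, where she plays a bit $c$ by moving to a vertex $w_a^c$ of player $0$. There player $0$ either \emph{passes} to $u_{a+1}$, with $u_{r+1}=u_1$, or \emph{stops} by moving to a sink. The play starts at $u_1$ and proceeds in rounds $t=1,2,\dots$. Player $0$ gets payoff $1$ if she never stops, and $0$ otherwise.

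Put $T=2^m\kappa$. A visit to $u_a$ is a \emph{tick} of $a$ if $a=1$ or player $a-1$ has just played $1$. The ticks of $a$ are numbered from the start of the run. Player $a$ \emph{obeys} $\varphi\in\mathbb Z_T$ in a round if she plays $1$ when her visit is a tick with number $\equiv\varphi\pmod T$, and $0$ otherwise. Round $t$ is \emph{live} for $a$ if she obeyed one and the same $\varphi$ in all rounds $t'$ with $t/2\le t'<t$.

The reward $c_t$ of $a$ is $2-c$ if round $t$ is live for her, she plays $c$ in it, and player $0$ then passes. Otherwise $c_t=0$. Put $D_a=\sum_t4^{-t}c_t\in[0,2/3]$. The payoff of $a$ is $D_a$ plus a bonus of $1$. She receives the bonus if the run stops or infinitely many $c_t$ are nonzero.

\emph{The hypotheses.} The pieces of $a\ge1$ record the current vertex, the last bit played, and her number of ticks modulo $\kappa$. The pieces of player $0$ are the vertices. Since $|V|=3r+1$, this gives item~2. Player $0$ is clearly $m$-solvable and tame, and her preference is Mont because it has only two classes.

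For $a\ge1$, consider the machine whose content is a counter modulo $2^m$. It advances at each tick whose number is divisible by $\kappa$, and the machine plays $1$ exactly when the counter advances to $0$. From any history and any content, this machine obeys a fixed $\varphi$, and so it secures the bonus. On the other hand, by stopping at the first opportunity, player $0$ prevents all further rewards. So the value of $a$ is $1$ plus the discounted rewards already collected, and these two strategies are optimal at all histories. Hence $a$ is $m$-solvable.

To check the Mont condition, let runs $\rho_j=h_j\cat\rho$ have strictly increasing payoffs for $a$ and converge to $\pi$. Their bonus never decreases, so it is eventually constant. Then $D_a(\rho_j)$ eventually increases strictly, and by continuity its limit is $D_a(\pi)$. If $\pi$ had only finitely many nonzero rewards, we would have $D_a(\rho_j)\ge D_a(\pi)$ for large $j$, which is impossible. So $\pi$ receives the bonus and is better than every $\rho_j$.

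\emph{The lower bound.} Take a finite-memory equilibrium. Its run is regular. Player $0$ never stops on it, and each $a\ge1$ receives the bonus, since otherwise they could do better. So each $a\ge1$ has infinitely many live rounds. Her bits, her ticks and their numbers modulo $T$ form an ultimately periodic sequence, and for large $t$ the rounds between $t/2$ and $t$ cover a full period. Hence she eventually obeys a fixed $\varphi$, and all late rounds are live for her. By induction on $a$, she eventually plays $1$ exactly every $T^a$ rounds.

We claim that, in late rounds, the memory content of player $0$ on arrival at $u_a$ determines the bit that $a$ plays. Suppose that two late visits have the same content but different bits. At the visit with bit $1$, say in round $t$, player $a$ can play $0$ instead. Player $0$ then passes, as she does after the other visit. The reward $c_t$ rises from $1$ to $2$, which outweighs all later rewards because $4^{-t}>2\sum_{t'>t}4^{-t'}$. Player $a$ then keeps the bonus by following her machine. This deviation is profitable, which proves the claim.

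So the content at $u_a$ determines the content at $u_{a+1}$, and by induction the whole future. The contents at $u_1$ in $T^r$ consecutive late rounds are therefore distinct.
\end{proof}

With $n=r+1$ and $k=(6r+2)\kappa$, the lower bound is at least $(n-1)(m+\log k-\log 6n)$. Bound (a) gives $n(m+\log k)+2$ for the same parameters.

\subsubsection*{On automatic-piecewise prefix-linearity}

One would most like a transfer theorem that assumes only determinacy. We examine this in the setting of \cite{LP18}. Vertices are coloured, preferences compare sequences of colours, and hypotheses may refer to all finite coloured graphs at once.

We use Levin's lemma \cite[Lemma 1]{DLS08}: for every $c<1$ there is an infinite binary sequence all of whose factors $w$ have Kolmogorov complexity at least $c|w|-O(1)$.

\begin{theorem}\label{thm:counter}
There are continuous payoff functions $u_0,u_1:\{0,1\}^\omega\to\mathbb R$ such that:
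\begin{enumerate}
\item for each $e\in\{0,1\}$ and each finite coloured graph divided between a maximizer and a minimizer of $u_e$, there is $m$ such that both sides have optimal $m$-bit strategies at every history;
\item some game with four vertices and two players, whose payoffs are $u_0$ and $u_1$, has no finite-memory Nash equilibrium.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $\alpha=\alpha_0\alpha_1\cdots$ be given by Levin's lemma for $c=3/4$. It is not ultimately periodic. After a word $w$ of length $t$, the \emph{favourite colour} $f_e(w)$ of player $e$ is $\alpha_t$ if $w$ is a prefix of $\alpha$ and $t\equiv e\pmod2$. Otherwise it is $1$. Let $u_e(\beta)$ be the sum of $3^{-t}$ over all $t$ with $\beta_t=f_e(\beta_0\cdots\beta_{t-1})$. Of two distinct sequences, player $e$ prefers the one that has her favourite colour at the first difference.

For item 2, take vertices $(e,c)$ with $e,c\in\{0,1\}$. The vertex $(e,c)$ has colour $c$, belongs to player $e$, and has edges to $(1-e,0)$ and $(1-e,1)$. Start at $(1,\alpha_0)$, so that the colour at position $t\ge1$ is chosen by player $t\bmod2$. If a run leaves $\alpha$, the player who made it leave could gain by choosing $\alpha_t$ instead. So every equilibrium produces $\alpha$, which no finite-memory profile does.

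For item 1, fix the graph, $e$, and a history $h$ of length $t$. As $u_e$ is continuous, backward induction and compactness give a value at $h$ and optimal strategies for both sides. Let $\beta$ be the colour sequence of the value. Once the colours have left $\alpha$, the game is a discounted game, in which both sides have positional optimal strategies \cite{ZP96}. So assume that $h$ spells a prefix of $\alpha$.

Suppose that $\beta$ continues after $h$ with the word $w=\alpha_t\cdots\alpha_{t+j-1}$. Consider the game of $j$ moves from the last vertex of $h$ in which words are compared at their first difference, the favourite colour at position $s$ being $\alpha_s$ if $s\equiv e$ and $1$ otherwise, \emph{whatever came before}. This order compares every word with $w$ in the same way as $u_e$ does after $h$. So $w$ is the value of this finite game. It can therefore be computed from the graph, the last vertex of $h$, the number $j$, the parity of $t-e$, and at most $\lceil j/2\rceil$ letters of $\alpha$. Its complexity is thus at most $j/2+O(\log j)$, with constants depending only on the graph. By the choice of $\alpha$, we get $j<j_0$ for some $j_0$ that does not depend on $h$.

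Now let either side follow an optimal strategy for $j_0$ moves, and then a positional optimal strategy of the discounted game. If the colours after these moves differ from $\beta$, then the first difference is in favour of this side, and the rest is irrelevant. Otherwise they have left $\alpha$, and the positional strategy guarantees at least as much as the original one. The combined strategy is therefore optimal, and its memory is bounded independently of $h$.
\end{proof}

Continuous payoffs are Mont, and by item~1 the future threshold games are determined with a uniform memory bound. So prefix-linearity cannot be removed from \cite[Theorem 5]{LP16}, even if its other hypotheses are required on all graphs.

The example also bears on the question in \cite{LP18} of which properties of threshold games are necessary and sufficient for finite-memory equilibria. Each of the families $\{u_0,-u_0\}$ and $\{u_1,-u_1\}$ admits such equilibria on every graph, by item~1, but their union does not. Hence no condition imposed on each preference separately is both necessary and sufficient.

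The same paper asks whether the threshold games of a preference can be determined with uniformly finite memory on every graph while the future threshold games are not. They can. Take $\alpha$ Martin-L\"of random in the construction above. Its prefixes have high complexity, so the proof of item~1 still applies at the initial history. But for every word $y_1\cdots y_j$, the word $y_10y_20\cdots y_j0$ occurs in $\alpha$ at some position $t\ge1$ with $t\equiv e$. In the four-vertex graph, consider the future game just before this occurrence. Take a threshold that follows the occurrence to its end and then has the colour that player $e$ does not favour. She wins this threshold game, but against an opponent who always plays $0$ she must output $y_1\cdots y_j$. No fixed number of bits allows this for all words.

Infinite ascending chains are essential to Theorem~\ref{thm:counter}.

\begin{proposition}\label{prop:chains}
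Let each $\prec_a$ be a strict weak order on colour sequences with no infinite ascending chain. Suppose that, on every finite coloured graph, each threshold game for $\prec_a$ at the initial vertex is determined via finite-memory strategies. Then every game with these preferences has a finite-memory Nash equilibrium.
\end{proposition}
\begin{proof}
Let $W_a(h)$ be the set of regular runs $\theta$ such that $a$ can force a run $\succ_a\theta$ from $h$. She can then do so with finite memory. To see this, apply the hypothesis to the graph preceded by a forced path spelling $h$. If $\theta$ is not a run of this graph, add an initial branch that spells $\theta$ and that $a$ may choose; taking it loses for her. If $W_a(h)$ is nonempty, it has a best element. So in all cases one finite-memory strategy beats every threshold in $W_a(h)$.

Build a run $\rho$ by letting each player $a$ follow such a strategy, and pick a new one whenever $W_a$ changes. Along $\rho$ the set $W_a$ can only grow. It is downward closed among regular runs, so each change after it has become nonempty strictly improves its best element. Hence there are finitely many changes, and $\rho$ is regular. Moreover $\rho\notin W_a(h)$ for every prefix $h$ of $\rho$, since otherwise the last strategy of $a$ would force $\rho\succ_a\rho$.

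For each $a$, form a graph from a lasso spelling $\rho$ and a copy of the original graph. At her own vertices on the lasso, $a$ may exit into the copy by any move other than that of $\rho$. There are no other choices on the lasso. A winning strategy of $a$ for the threshold $\rho$ in this graph would exit after some prefix $h$, and would show that $\rho\in W_a(h)$. So $-a$ has a finite-memory strategy $t_a$ there that forces a run $\preceq_a\rho$. Let all players follow the lasso while running every $t_a$, and obey $t_a$ if $a$ is the first to leave it. This is a finite-memory Nash equilibrium.
\end{proof}

\subsubsection*{Applications and remaining gaps}

Suppose that all preferences are prefix-independent and that their threshold games are determined via $m$ bits. The pieces can be taken to be the vertices. Players who own no vertex can be ignored, so $n\le|V|$. Corollary~\ref{cor:main} then gives $O((m+\log|V|)\log n)$ bits, compared with $n(m+2\log|V|)+1$ in \cite{LP16}.

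Reachability, safety, win/lose bounded energy parity, and shortest-path objectives with non-negative integer weights have no infinite ascending chains. Players with these objectives are therefore tame. Players with discounted payoffs need not be tame. However, the term $rm$ in the proof only counts the contents of the machines of the players who are not tame. Discounted payoffs have positional optimal strategies, so these players contribute nothing to it. All of these objectives can be mixed in one game.

Two questions about memory are not settled here. First, we do not know whether the factor $\log n$ multiplying $m$ in Theorem~\ref{thm:main}(b) is necessary. Second, the preferences in Theorem~\ref{thm:lower} are not automatic-piecewise prefix-linear. So the term $rm$ is necessary under the hypotheses of Theorem~\ref{thm:main}, but we have not shown that it is necessary under the stronger hypotheses of \cite{LP16}.

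\end{document}
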